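\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Bb}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\SF}{sf}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Maslov index in weak symplectic spaces via a linear pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

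\begin{abstract}
We give a short proof of the theorem of Boo{\ss}-Bavnbek and Zhu that the Maslov index is well-defined for continuous paths of Fredholm pairs of Lagrangian subspaces of index $0$ in a Banach space with varying weak symplectic forms and splittings. We replace the unbounded generators of the Lagrangians by one bounded linear pencil. The same argument shows that the index does not depend on the splitting.
\end{abstract}

\section{Introduction}

\subsection{The setting and the aim}

\subsubsection{Finite dimensions and strong forms}
The Maslov index is a signed count of the intersections of two moving Lagrangian subspaces. For the finite-dimensional theory, see S.E. Cappell, R. Lee, and E.Y. Miller \cite{CLM}. Following J. Leray \cite{Le}, one can describe Lagrangians by unitary operators, so that intersections become eigenspaces. In a strong symplectic Hilbert space the eigenvalue crossings can then be counted by the method of J. Phillips \cite{Ph}. This was done by B. Boo{\ss}-Bavnbek and K. Furutani \cite{BF} and by P. Kirk and M. Lesch \cite{KL}.

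\subsubsection{Weak forms}
A weak symplectic form, in the sense of P.R. Chernoff and J.E. Marsden \cite{CM}, need not identify the Banach space $X$ with its dual. Given a symplectic splitting $X=X^+\oplus X^-$, two Lagrangians $\la,\mu$ are still the graphs of operators $U,V$, but these are only known to be closed. B. Boo{\ss}-Bavnbek and C. Zhu \cite{BZ13} define the Maslov index of a path $\{(\la_s,\mu_s)\}$ as the spectral flow through $1$ of
\[
W_s=\begin{pmatrix}0&U_s\\ V_s^{-1}&0\end{pmatrix}.
\]
Their main theorem \cite[Theorem 1]{BZ13} says that this spectral flow exists and is independent of the choices made. Their later memoir \cite{BZ18} gives another definition, which needs no splitting and is developed over three chapters by symplectic reduction to finite dimensions. These are the two constructions for weak forms that we know of. Our aim is a simpler proof of the theorem of \cite{BZ13}, for the original definition and under the original hypotheses.

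\subsection{Results and plan}
Let $H$ be $\pm I$ on $X^\pm$. We work with the bounded operators
\begin{equation}\label{e:pencil}
L(z)\colon\la\times\mu\to X,\qquad
L(z)(u,v):=\frac{z+1}{2}\,(u-v)+\frac{z-1}{2}\,H(u+v),\qquad z\in\C .
\end{equation}
This pencil has the same spectrum and the same multiplicities as $W$. Compared with \cite{BZ13}, the proof changes in four places.
\begin{enumerate}
\item The Fredholm property is obtained there from a doubled symplectic space and a criterion for Fredholm pairs in terms of generators (Sections 2.2 and 3.1). Here it is the hypothesis itself, since $L(1)(u,v)=u-v$.
\item The theory of closed operators that are unitary for an incomplete inner product (Section 2.4) gives way to one scalar equation and one factorization.
\item The perturbation theory of closed operators and relations (Appendices A.2 and A.3) is not needed. Continuity follows from a direct estimate for bounded operators.
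\item Spectral continuity is proved there by constructing contours, and for the independence of choices the reader is referred to \cite{Ph,ZL}. Here both follow from one observation on set differences, Lemma \ref{l:compare}.
\end{enumerate}
Apart from the basic principles of functional and complex analysis, we quote only the Riesz decomposition theorem for a single bounded operator.

The analysis of \eqref{e:pencil} uses a positivity property of $H$ and never the identity $H^2=I$. Positivity is a convex condition, so the index is independent of the splitting. In \cite[Section 3.1]{BZ13} this is proved for strong forms and left undecided for weak ones.

Several ideas are taken from earlier work. The outline, which is to isolate the eigenvalue $1$ and follow its multiplicity, is that of \cite{BZ13}. Our decomposition \eqref{e:complement} corresponds to the orthogonal decomposition used there, and convex interpolation appears there for strong forms. The subdivision arguments are those of Phillips \cite{Ph}; see also C. Zhu and Y. Long \cite{ZL}. If $H^2=I$, the equation $L(e^{i\theta})(u,v)=0$ says $v=e^{i\theta H}u$, so the pencil is a Cayley form of the rotation of Lagrangians in \cite{CLM}. Keeping only positivity is in the spirit of M. Gromov's tame almost complex structures \cite{Gr}.

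Section \ref{s:pencil} treats the pencil. Subsection \ref{ss:main} states and proves the theorem. Subsections \ref{ss:independence} and \ref{ss:nosplitting} contain consequences and are not needed for the proof. The Appendix proves the two general lemmas that we use.

\section{The pencil of a Fredholm pair}\label{s:pencil}

\subsection{Basic notions}
Throughout, $X$ is a complex Banach space, and $\Bb$ denotes spaces of bounded operators.

\begin{definition}\label{d:basic}
(a) A \emph{weak symplectic form} is a bounded non-degenerate sesquilinear form $\w$ on $X$, linear in the first variable, with $\w(y,x)=-\ol{\w(x,y)}$.

(b) A subspace $\la$ is \emph{Lagrangian} if it equals its annihilator $\{y\mid \w(x,y)=0\text{ for all }x\in\la\}$. In particular it is closed. Two Lagrangians form a \emph{Fredholm pair of index $0$} if
\[
\dim(\la\cap\mu)=\dim X/(\la+\mu)<\infty .
\]

(c) A \emph{symplectic splitting} is a decomposition $X=X^+\oplus X^-$ such that $\w(X^+,X^-)=0$ and $\mp i\w$ is positive definite on $X^\pm$.

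(d) We call $H\in\Bb(X)$ \emph{positive} if $-i\w(Hx,x)>0$ for all $x\ne0$.
\end{definition}

The summands of a splitting are each other's annihilators, hence closed. So the projections $P$ onto $X^+$ and $Q=I-P$ onto $X^-$ are bounded, and $P-Q$ is positive.

A Lagrangian meets $X^+$ and $X^-$ only in $0$. Therefore $U(Pu):=Qu$ for $u\in\la$ and $V(Pv):=Qv$ for $v\in\mu$ define injective operators, the \emph{generators} of $\la$ and $\mu$. The operator
$W=\left(\begin{smallmatrix}0&U\\V^{-1}&0\end{smallmatrix}\right)$ in $X^-\oplus X^+=X$ has domain $Q\mu\oplus P\la$ and acts by
\begin{equation}\label{e:W}
W(Pu+Qv)=Qu+Pv,\qquad (u,v)\in\la\times\mu .
\end{equation}
It is closed, because its graph is the image of $\la\times\mu$ under the bounded involution $(u,v)\mapsto(Pu+Qv,Qu+Pv)$ of $X\times X$. We do not need its domain to be dense.

\subsection{The spectrum of the pencil}
A \emph{pencil} is a function $L(z)=L(0)+zL'$ with values in $\Bb(Y,X)$, where $Y$ is a Banach space. Its \emph{spectrum} $\Si$ is the closed set of all $z$ for which $L(z)$ is not bijective. A \emph{spectral set} is a compact, relatively open subset $S$ of $\Si$. Its \emph{multiplicity} is the rank of
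\begin{equation}\label{e:riesz}
\Pi_S:=\frac1{2\pi i}\int_{\partial O}L'L(z)^{-1}\,dz\ \in\Bb(X),
\end{equation}
where $O\supset S$ is bounded and open, with piecewise smooth boundary and $\ol O\cap\Si=S$. If $\Si\cap\Omega$ is a spectral set, we write $n(\Omega)$ for its multiplicity. For the closed operator $W$, spectrum and multiplicity have their usual meaning, with $(z-W)^{-1}$ as integrand.

By Lemma \ref{l:riesz} of the Appendix, $\Pi_S$ is a projection, multiplicity is additive, and a spectral set of finite multiplicity consists of finitely many \emph{eigenvalues}, that is, points where $L(z)$ is not injective.

\begin{proposition}\label{p:pencil}
Let $(\la,\mu)$ be a Fredholm pair of Lagrangians of index $0$, let $H$ be positive, and let $L$ be the pencil \eqref{e:pencil}.

\noindent(a) All eigenvalues lie on the unit circle. Hence so does each spectral set of finite multiplicity.

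\noindent(b) A punctured neighborhood of $1$ is disjoint from $\Si$, and $n(\{1\})=\dim(\la\cap\mu)$.

\noindent(c) If $H=P-Q$ for a symplectic splitting, then $L$ and $W$ have the same spectrum and the same multiplicities.
\end{proposition}

\begin{proof}
\emph{a}. Let $L(z)(u,v)=0$ with $(u,v)\neq0$, and put $x:=u+v$. If $x=0$, then $(z+1)u=0$ and $u\ne0$, so $z=-1$. Otherwise $h:=-i\w(Hx,x)>0$. Since $\w$ vanishes on $\la$ and on $\mu$, the number $r:=\w(u-v,x)=2\operatorname{Re}\w(u,v)$ is real. Applying $\w(\cdot,x)$ to $L(z)(u,v)=0$ gives
\[
(z+1)r+(z-1)ih=0 .
\]
Thus $z=(ih-r)/(ih+r)$ has modulus $1$.

\emph{b}. If $x\in\la\cap\mu$ and $Hx\in\la+\mu$, then $\w(Hx,x)=0$, so $x=0$. Hence $H$ induces an injection $\la\cap\mu\to X/(\la+\mu)$. It is onto because the index is $0$, so
\begin{equation}\label{e:complement}
X=(\la+\mu)\oplus H(\la\cap\mu).
\end{equation}
Let $E$ be a bounded projection of $\la\times\mu$ onto the finite-dimensional space $\ker L(1)=\{(x,x)\mid x\in\la\cap\mu\}$, and put
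\[
F(z):=L(z)(I-E)+L'E .
\]
Since $L'(x,x)=Hx$, the operator $F(1)$ maps $\ker E$ and $\im E$ bijectively onto the two summands of \eqref{e:complement}. So $F(z)$ has a holomorphic inverse near $1$. From $L(z)E=(z-1)L'E$ we get $L(z)=F(z)\bigl(I-E+(z-1)E\bigr)$. For $z\ne1$ near $1$ this yields
\[
L(z)^{-1}=\Bigl(I-E+\frac{E}{z-1}\Bigr)F(z)^{-1}.
\]
The residue of $L'L(z)^{-1}$ at $1$ is therefore $L'EF(1)^{-1}$, and its range is $H(\la\cap\mu)$.

\emph{c}. The map $\iota(u,v):=Pu+Qv$ is a bijection of $\la\times\mu$ onto $\dom W$. By \eqref{e:W},
\[
L(z)(u,v)=z(Pu-Qv)+Qu-Pv=H(z-W)\iota(u,v).
\]
As $H^2=I$, the spectra agree and $L'L(z)^{-1}=H(z-W)^{-1}H$.
\end{proof}

\subsection{Continuous families}
Let $s$ range over a compact metric space. A \emph{continuous family} $\{(\w_s,H_s,\la_s,\mu_s)\}$ consists of data as in Proposition \ref{p:pencil} for each $s$, where $H_s$ is norm-continuous and $\la_s,\mu_s$ are gap-continuous (see Appendix \ref{ss:gap}). As in the proof in \cite{BZ13}, continuity of $\w_s$ is not required. We write $L_s$, $\Si_s$ and $n_s$ for the associated objects.

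\begin{proposition}\label{p:family}
Every continuous family has the following properties.

\noindent(a) Let $\Omega\subset\C$ be any bounded set with $\Si_t\cap\partial\Omega=\emptyset$. Then $\Si_s\cap\partial\Omega=\emptyset$ and $n_s(\Omega)=n_t(\Omega)$ for all $s$ near $t$.

\noindent(b) There is an $\e\in(0,1)$ such that $\Si_s\cap(1-\e,1+\e)\subset\{1\}$ for all $s$.
\end{proposition}

\begin{proof}
\emph{a}. Formula \eqref{e:pencil} defines operators on all of $X\times X$ which are norm-continuous in $(s,z)$, and the subspaces $\la_s\times\mu_s$ are gap-continuous. By Lemma \ref{l:inverse} of the Appendix, the set $\{(s,z)\mid z\notin\Si_s\}$ is open and $L_s'L_s(z)^{-1}$ is norm-continuous on it.

The set $\Si_t\cap\Omega$ is compact and lies in the interior of $\Omega$. Enclose it in an open set $O$ with piecewise smooth boundary and $\ol O\subset\operatorname{int}\Omega$. The compact set $\ol\Omega\setminus O$ is disjoint from $\Si_t$, hence from $\Si_s$ for $s$ near $t$. So the projection \eqref{e:riesz} of $\Si_s\cap\Omega$ is an integral over the fixed contour $\partial O$, and it is norm-continuous in $s$. Two projections at distance less than $1$ have equal rank, since each is injective on the range of the other.

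\emph{b}. Given $t$, Proposition \ref{p:pencil}b provides an open disc $D$ centered at $1$, of radius less than $1$, with $\Si_t\cap\ol D\subset\{1\}$ and $n_t(D)<\infty$. By (a), $n_s(D)<\infty$ for $s$ in a neighborhood of $t$. For these $s$ the set $\Si_s\cap D$ lies on the unit circle, by Proposition \ref{p:pencil}a. Cover the parameter space by finitely many such neighborhoods and let $\e$ be the least of the radii.
\end{proof}

\section{The Maslov index}\label{s:maslov}

\subsection{Definition and main theorem}\label{ss:main}
We restate the terminology of \cite[Appendix A.3]{BZ13} for open subsets of the positive half-line, co-oriented upward. It involves only spectra $\Si_s$ and multiplicities $n_s$, $s\in[a,b]$. So it applies to paths of closed operators and to paths of pencils alike.

\begin{definition}\label{d:sf}
Let $\mm\subset(0,\infty)$ be open, with $1\in\mm$.

(a) The path is \emph{admissible} for $\mm$ if for each $s$ there is a bounded open $N\subset\C$ with $\Si_s\cap N=\Si_s\cap\mm$ and $n_s(N)<\infty$.

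(b) A \emph{triple} $(N;N^+,N^-)$ for $\mm$, written $N$ for short, consists of a bounded open set $N\subset\C$ and a partition of $N\setminus\mm$ into open sets $N^\pm$ which coincide with the half-planes $\{\pm\operatorname{Im}z>0\}$ near each point of $N\cap\mm$. One also requires that $\ol{N\cap\mm}\subset\mm$, that $\partial N$ is $C^1$ and transversal to $\mm$, and that each component of $N$ meets $\mm$ in a connected set. These further requirements hold for small discs centered at $1$ and play no other role below. The triple is \emph{admissible at $s$} if
\begin{equation}\label{e:admissible}
\Si_s\cap\mm\subset N,\qquad \Si_s\cap\partial N=\emptyset,\qquad n_s(N)<\infty .
\end{equation}
A triple $M$ is a \emph{subtriple} of $N$ if $M\subset N$ and $M^\pm\subset N^\pm$.

(c) An admissible path is \emph{spectral-continuous} near $\mm$ if for each $t$ there are an interval $K\ni t$, open in $[a,b]$, and a triple $N$ such that
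\begin{enumerate}
\item $N$ is admissible throughout $K$;
\item each subtriple that is admissible at $t$ is admissible at all $s$ near $t$;
\item if a subtriple $M$ is admissible throughout a subinterval of $K$, then $n_s(M)$ and $n_s(N^\pm\setminus M^\pm)$ are constant on that subinterval.
\end{enumerate}

(d) Given a partition $a=s_0<\dots<s_q=b$ and triples $N_k$ admissible throughout $[s_{k-1},s_k]$, the \emph{spectral flow} is
\begin{equation}\label{e:sf}
\SF:=\sum_{k=1}^q\bigl(n_{s_{k-1}}(N_k^-)-n_{s_k}(N_k^-)\bigr).
\end{equation}
For a spectral-continuous path such choices exist, by (i) and compactness.
\end{definition}

The following is \cite[Theorem 1]{BZ13}, with the meaning of ``well-defined'' written out.

\begin{theorem}\label{t:main}
For $s\in[a,b]$, let $\w_s$ be weak symplectic forms on $X$ with symplectic splittings whose projections $P_s$ are norm-continuous. Let $\{(\la_s,\mu_s)\}$ be a gap-continuous path of Fredholm pairs of Lagrangians of $(X,\w_s)$ of index $0$, and let $W_s$ be given by \eqref{e:W}.

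\noindent(a) For some $\e\in(0,1)$, the path $\{W_s\}$ is admissible and spectral-continuous near $(1-\e,1+\e)$.

\noindent(b) The sum \eqref{e:sf} is the same for all choices of $\mm$, of the partition and of the triples.

\noindent Thus the Maslov index $\Mas\{\la_s,\mu_s;P_s\}:=\SF\{W_s\}$ is well-defined.
\end{theorem}

We prove (a) and (b) for the pencils $\{L_s\}$ of an arbitrary continuous family over $[a,b]$. By Proposition \ref{p:pencil}c, the theorem is the case $H_s=2P_s-I$. Spectrum can enter or leave the lower part of an admissible triple only through the point $1$, and near that point any two lower parts agree. The next lemma makes this precise.

\begin{lemma}\label{l:compare}
Let $N$ and $M$ be triples for $\mm$ and $\mm'$ respectively, both admissible throughout an interval $K$. Then $n_s(N^\pm\setminus M^\pm)$ is constant on $K$.
\end{lemma}

\begin{proof}
Fix a sign and a point $s\in K$, and put $\Omega:=N^\pm\setminus M^\pm$. Then
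\[
\partial\Omega\ \subset\ \partial N\cup\partial M\cup(N\cap\mm)\cup(M\cap\mm').
\]
By \eqref{e:admissible} and Proposition \ref{p:pencil}a, the right side meets $\Si_s$ at most in $1$. If $1\in\Si_s$, then $1\in N\cap M$ by \eqref{e:admissible}. So $N^\pm$ and $M^\pm$ coincide near $1$, and $1\notin\partial\Omega$. Hence $\Si_s\cap\partial\Omega=\emptyset$ for all $s\in K$. By Proposition \ref{p:family}a, $n_s(\Omega)$ is locally constant on $K$, and so constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{a}. Take $\mm=(1-\e,1+\e)$ from Proposition \ref{p:family}b and fix $t$. Every triple $M$ that is admissible at $t$ stays admissible near $t$. Indeed, the last two conditions in \eqref{e:admissible} persist by Proposition \ref{p:family}a. The first holds for all $s$ if $1\in M$. If $1\notin M$, then $1\notin\Si_t$, so $\Si_s\cap\mm=\emptyset$ for $s$ near $t$ by Proposition \ref{p:family}a with $\Omega=\{1\}$.

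By Proposition \ref{p:pencil}b, a small disc $N$ centered at $1$ satisfies $\Si_t\cap N=\Si_t\cap\mm$ and, with its two half-discs, is a triple admissible at $t$. So the path is admissible. The preceding paragraph gives (i) and (ii). Condition (iii) follows from Proposition \ref{p:family}a and Lemma \ref{l:compare}.

\emph{b}. Subdividing an interval and keeping its triple does not change \eqref{e:sf}. So we may assume that two given choices have the same partition. Let $N$ and $M$ be their triples on one of its intervals. By additivity and Lemma \ref{l:compare},
\[
n_s(N^-)-n_s(M^-)=n_s(N^-\setminus M^-)-n_s(M^-\setminus N^-)
\]
is constant on that interval. Hence the two sums agree term by term.
\end{proof}

\begin{remark}
Continuity of the splitting is also expressed in \cite{BZ13} as gap-continuity of $X_s^\pm$. That implies norm-continuity of $P_s$, by Lemma \ref{l:inverse} applied to $(x,y)\mapsto x+y$ on $X_s^+\times X_s^-$.
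\end{remark}

\subsection{Independence of the splitting}\label{ss:independence}

\begin{corollary}\label{c:independence}
(a) For a continuous family over a rectangle, the spectral flow of the pencils around the boundary is zero.

\noindent(b) For a continuous family over $[a,b]$ with $\dim(\la_s\cap\mu_s)$ constant, $\SF\{L_s\}=0$.

\noindent(c) The number $\SF\{L_s\}$ does not depend on the continuous path $\{H_s\}$ of positive operators. In particular, $\Mas\{\la_s,\mu_s;P_s\}$ does not depend on $\{P_s\}$.
\end{corollary}

\begin{proof}
\emph{a}. The proof of Theorem \ref{t:main}a gives, for each point of the rectangle, a triple admissible in a neighborhood of that point. Choose a grid so fine that each cell has a triple admissible throughout. Computed with that triple, the flow around the cell is zero. By Theorem \ref{t:main}b for pencils, the interior edges cancel in the sum over all cells.

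\emph{b}. Let $N$ be the disc chosen at $t$ in the proof of Theorem \ref{t:main}a. For $s$ near $t$, Propositions \ref{p:family}a and \ref{p:pencil}b give $n_s(N)=n_t(\{1\})=n_s(\{1\})$, so $n_s(N^-)=0$. With such discs, each term of \eqref{e:sf} vanishes.

\emph{c}. Given a second path $\{\widetilde H_s\}$, the operators $(1-\rho)H_s+\rho\widetilde H_s$, $0\le\rho\le1$, are positive. Apply (a) to $[a,b]\times[0,1]$, and (b) to the sides $s=a$ and $s=b$.
\end{proof}

\subsection{Spaces without a splitting}\label{ss:nosplitting}
Symplectic splittings need not exist \cite{BZ18}. A small change makes the pencil available in that case too. Call $H\in\Bb(X)$ \emph{semipositive} for $(\la,\mu)$ if $-i\w(Hx,x)\ge0$ for all $x$, with strict inequality for $0\ne x\in\la\cap\mu$.

\begin{proposition}\label{p:nosplitting}
Let $\{\w_s\}$ be a norm-continuous path of weak symplectic forms, and let $\{(\la_s,\mu_s)\}$ be a gap-continuous path of Fredholm pairs of Lagrangians of index $0$. Then there is a norm-continuous path $\{H_s\}$ of semipositive operators of finite rank. The spectral flow $\SF\{L_s\}$ is well-defined and is the same for all norm-continuous semipositive paths. It equals $\Mas\{\la_s,\mu_s;P_s\}$ whenever a continuous splitting exists.
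\end{proposition}

\begin{proof}
Since the index is $0$, for each $t$ there is a $C\in\Bb(X\times X,X)$ of finite rank such that $(u,v)\mapsto u-v+C(u,v)$ maps $\la_t\times\mu_t$ bijectively onto $X$. By Lemma \ref{l:inverse}, $\la_s+\mu_s+\im C=X$ for $s$ near $t$. By compactness, there are vectors $f_1,\dots,f_m$ which span $X$ modulo $\la_s+\mu_s$ for every $s$. Put
\[
H_sx:=-i\sum_{j}\w_s(x,f_j)f_j,\qquad\text{so that}\qquad
-i\w_s(H_sx,x)=\sum_j|\w_s(x,f_j)|^2 .
\]
If this sum vanishes and $x\in\la_s\cap\mu_s$, then $x$ annihilates $X$, so $x=0$. Thus $H_s$ is semipositive.

Strict positivity outside $\la\cap\mu$ was used only in Proposition \ref{p:pencil}a, where we must now allow $h=0$. In that case the Cauchy--Schwarz inequality for $-i\w(H\cdot,\cdot)$ and the non-degeneracy of $\w$ give $H(u+v)=0$. Hence $(z+1)(u-v)=0$. If $u=v$, then $u\in\la\cap\mu$, and $h=0$ forces $(u,v)=0$, which is excluded. So $z=-1$. Semipositivity is also a convex condition. Therefore the proofs of Theorem \ref{t:main} and Corollary \ref{c:independence} apply to these pencils unchanged.
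\end{proof}

A definition without splittings was first given in \cite{BZ18}. We do not compare the two definitions here.

\appendix
\section{Two lemmas on bounded operators}

Both lemmas are standard in substance. The first is a form of the stability of invertibility, cf.\ T. Kato \cite[Section IV.2]{Ka}. The second belongs to F. Stummel's spectral decomposition of pencils, cf.\ \cite[Chapter IV]{GGK}.

\subsection{Inverses on moving subspaces}\label{ss:gap}
A family $\{Y_p\}$ of closed subspaces of a Banach space $Z$ is \emph{gap-continuous} if, for each $p_0$,
\[
\dist(y,Y_{p_0})\le o(1)\|y\|\quad(y\in Y_p),\qquad
\dist(y,Y_p)\le o(1)\|y\|\quad(y\in Y_{p_0}).
\]
Here $o(1)$ denotes a quantity that is independent of the vectors and tends to $0$ as $p\to p_0$.

\begin{lemma}\label{l:inverse}
Let $\{Y_p\}$ be gap-continuous and let $B_p\in\Bb(Z,X)$ be norm-continuous. Then the set of all $p$ for which $B_p\colon Y_p\to X$ is bijective is open, and the inverse $G_p\in\Bb(X,Z)$ is norm-continuous on it.
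\end{lemma}

\begin{proof}
Let $p_0$ belong to the set. The inverse $G:=G_{p_0}$ is bounded by the open mapping theorem. Since $I-GB_{p_0}$ vanishes on $Y_{p_0}$, we have for $y\in Y_p$
\begin{equation}\label{e:estimate}
\|y-GB_py\|\le\|I-GB_{p_0}\|\dist(y,Y_{p_0})+\|G(B_{p_0}-B_p)y\|\le o(1)\|y\| .
\end{equation}
So $\|y\|\le2\|G\|\,\|B_py\|$ for $p$ near $p_0$, and $B_p|_{Y_p}$ is injective with closed range. For $x\in X$,
\[
\dist(x,B_pY_p)\le\|(B_{p_0}-B_p)Gx\|+\|B_p\|\dist(Gx,Y_p)\le o(1)\|x\| .
\]
For a proper closed subspace there is always a unit vector at distance more than $1/2$ from it. Hence $B_pY_p=X$ for $p$ near $p_0$. Finally, \eqref{e:estimate} with $y=G_px$ gives $\|G_px-Gx\|\le o(1)\|x\|$.
\end{proof}

\subsection{Spectral projections of pencils}
We use the Riesz decomposition theorem in the following form (\cite[Section III.6.4]{Ka}, \cite[Chapter I]{GGK}). Let $T\in\Bb(X)$, and let $S$ be an open and closed subset of its spectrum. Then $\frac1{2\pi i}\oint(\zeta-T)^{-1}d\zeta$, taken around $S$, is a projection onto an invariant subspace on which $T$ has spectrum $S$. The projections of disjoint sets have product zero.

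\begin{lemma}\label{l:riesz}
For a spectral set $S$ of a pencil $L$, the operator $\Pi_S$ of \eqref{e:riesz} is a projection. Its rank is additive over finite disjoint unions of spectral sets. If the rank is finite, then $S$ consists of finitely many eigenvalues.
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. The compact set $\ol O$ is disjoint from the closed set $\Si\setminus S$, so there is a point $c\notin\ol O\cup\Si$. Put $T:=L'L(c)^{-1}$ and $\zeta:=1/(c-z)$. Then
\[
L(z)=\zeta^{-1}(\zeta-T)L(c),\qquad
L'L(z)^{-1}\,dz=\bigl((\zeta-T)^{-1}-\zeta^{-1}\bigr)\,d\zeta .
\]
By the first identity, spectral points and eigenvalues of $L$ correspond to nonzero spectral points and eigenvalues of $T$. The image of $\ol O$ in the $\zeta$-plane is compact and omits $0$. So the second identity shows that $\Pi_S$ is the Riesz projection of $T$ for the image of $S$. The same $c$ serves for all spectral sets contained in $S$, and the three assertions follow from the Riesz theorem.
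\end{proof}

\end{document}
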